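\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\sh}{\mathbin{\sqcup\!\sqcup}}
\newcommand{\h}{\mathfrak H}
\newcommand{\B}{\mathfrak B}
\newcommand{\I}{\mathfrak I}
\newcommand{\m}{\mathfrak m}
\newcommand{\A}{\mathcal A}
\newcommand{\M}{\mathcal M}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\reg}{\operatorname{reg}}

\title{Extended double shuffle relations\\ for multiple Eisenstein series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
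We prove a regularization theorem for multiple Eisenstein series of arbitrary index: each shuffle regularized series of Bachmann and Tasaka is an explicit rational linear combination of harmonic regularized lattice sums of the same weight. This leads to a double shuffle relation for every pair of words, and the proportion of the linear relations of weight $k$ that we obtain tends to $1$. The proof carries discrete iterated integrals over from the integers to the lattice $\Z\tau+\Z$.
\end{abstract}
{\bf Subjclass[2020]:} 11M32, 11F11, 16T05.

\section{Introduction}

This paper deals with linear relations among the multiple Eisenstein series of Gangl, Kaneko and Zagier \cite{GKZ}. For $n_1,\ldots,n_r\ge2$ and $\tau$ in the upper half-plane, they are given by
\begin{equation}\label{eq:G}
G_{n_1,\ldots,n_r}(\tau)=\lim_{L\to\infty}\lim_{M\to\infty}\sum_{0\prec\lambda_1\prec\cdots\prec\lambda_r}\frac1{\lambda_1^{n_1}\cdots\lambda_r^{n_r}},
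\end{equation}
where the $\lambda_j$ run over the lattice points $l\tau+m$ with $|l|\le L$ and $|m|\le M$, ordered lexicographically by $(l,m)$.

Let $\h=\Q\langle e_0,e_1\rangle$ and $y_n=e_1e_0^{n-1}$, and put
\[ \h^1=\Q\langle y_1,y_2,\ldots\rangle\ \supset\ \h^0=\Q+e_1\h e_0\ \supset\ \h^2=\Q\langle y_2,y_3,\ldots\rangle. \]
We view \eqref{eq:G} as a linear map $G$ on $\h^2$, and we denote the harmonic and shuffle products by $*$ and $\sh$. The map $G$ respects $*$. Bachmann and Tasaka \cite{BT} extended it to a homomorphism $G^{\sh}$ on $(\h^1,\sh)$ and deduced the restricted finite double shuffle relations
\begin{equation}\label{eq:restricted}
G^{\sh}(u\sh v-u*v)=0\qquad(u,v\in\h^2).
\end{equation}
Their computations indicate that further relations exist from weight $5$ on.

Harmonic regularizations were later constructed by Bachmann \cite{B1,B2}. Bachmann, Kanno and Maesaka \cite[Main Theorem A]{BKM} proved that the harmonic regularization $G^*$ agrees with $G^{\sh}$ on the words of $\h^0$ with at most one letter $y_1$, so that $v$ may be such a word in \eqref{eq:restricted}. These families have only $O(k^2\varphi^k)$ members of weight $k$, where $\varphi=(1+\sqrt5)/2$, while there are $2^{k-1}$ indices. Bachmann \cite{B2} observed that \eqref{eq:restricted} appears to fail for general $u,v\in\h^0$. He asked for an analogue of the map by which Ihara, Kaneko and Zagier \cite{IKZ} compare the two regularizations of multiple zeta values.

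We give such a comparison for all indices. It uses a homomorphism $G^\circ$ on $(\h^1,*)$ which extends $G$ (Definition \ref{def:Gcirc}). This is a regularized form of the lattice sum \eqref{eq:G} with a constant factor inserted between consecutive rows of the lattice. It is a different regularization from $G^*$.

The comparison map is defined by finite sums. Let $\B=\Q\langle e_0,e_1,e_2,\ldots\rangle$, where $e_0$ has weight $1$ and $e_k$ has weight $k$ for $k\ge1$. Let $\B^1\supset\h^1$ be the span of the words which do not begin with $e_0$. For such a word and an integer $N\ge1$, consider the discrete iterated integral
\begin{equation}\label{eq:S}
S_N(e_{k_1}\cdots e_{k_s})=\sum_{\substack{0<n_1\le\cdots\le n_s<N\\ n_{j-1}<n_j\text{ if }k_j\ge1}}\ \prod_{k_j=0}\frac1{n_j}\prod_{k_j\ge1}\frac1{(N-n_j)^{k_j}}\qquad(n_0=0).
\end{equation}
Put also $\zeta_N(y_{n_1}\cdots y_{n_r})=\sum_{0<m_1<\cdots<m_r<N}m_1^{-n_1}\cdots m_r^{-n_r}$. There is a unique linear map $\sigma:\B^1\to\h^1$ such that
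\begin{equation}\label{eq:sigma}
S_N(w)=\zeta_N(\sigma(w))\qquad\text{for all }N\ge1.
\end{equation}
It preserves the weight, has integer coefficients and is the identity on $\h^1$. An explicit formula is given in \eqref{eq:sigmaR}. Let $\exp:\h^1\to\B^1$ be Hoffman's map \cite{H}, which replaces each maximal run $e_1^m$ in a word by
\[ \sum_{s\ge1}\ \sum_{\substack{k_1+\cdots+k_s=m\\k_j\ge1}}\frac{e_{k_1}\cdots e_{k_s}}{k_1!\cdots k_s!}, \]
and set $\rho=\sigma\circ\exp:\h^1\to\h^1$. Then $\rho$ is the identity on $\h^2$, and for instance
\[ \rho(y_1y_2)=\tfrac12(y_1y_2+y_3),\qquad \rho(y_1y_3)=\tfrac12(y_1y_3+y_4-y_2y_2). \]
Our first main result is the following regularization theorem (proved in Section \ref{sec:pf1}).

\begin{theorem}\label{thm:reg}
For every $w\in\h^1$ we have $G^{\sh}(w)=G^\circ(\rho(w))$.
\end{theorem}

The second one removes the restriction in \eqref{eq:restricted} (proved in Section \ref{sec:pf2}). We write $\star$ for the quasi-shuffle product on $\B$ recalled in \eqref{eq:star}.

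\begin{theorem}\label{thm:ds}
For all $u,v\in\h^1$ we have
\begin{equation}\label{eq:ds}
G^\circ\big(\rho(u\sh v)-\rho(u)*\rho(v)\big)=0.
\end{equation}
More generally, $G^\circ$ vanishes on the $\Q$-span $\I$ of the elements
\[ \sigma(u\star v)-\sigma(u)*\sigma(v)\qquad(u,v\in\B^1), \]
and $G^{\sh}$ vanishes on the preimage $\rho^{-1}(\I)$.
\end{theorem}

For $u,v\in\h^2$, Theorem \ref{thm:reg} turns \eqref{eq:ds} into \eqref{eq:restricted}. The third result measures the size of the new family (proved in Section \ref{sec:pf3}).

\begin{theorem}\label{thm:count}
In weight $k$, both $\I$ and $\rho^{-1}(\I)$ have codimension $O(2^k/\sqrt k)$ in $\h^1$. Thus Theorem \ref{thm:ds} gives a proportion $1-O(k^{-1/2})$, in dimension, of all $\Q$-linear relations of weight $k$ among the $G^{\sh}$'s, and likewise among the $G^\circ$'s.
\end{theorem}

We do not prove that these are all the relations; see Remark \ref{rem:open}.

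The identities between finite sums that we need are essentially known. The equality $S_N=\zeta_N$ on $\h^1$ is the formula of Maesaka, Seki and Watanabe \cite{MSW}, from which Seki \cite{Se} derived the extended double shuffle relations for multiple zeta values. Up to conventions, $\sigma$ is the top weight part of the reduction of multiple $q$-zeta values found by Hirose, Maesaka and Watanabe \cite{HMW} and put in closed form by van Ittersum \cite{vI}. Our contribution is to show that the same map governs multiple Eisenstein series, with no terms of lower weight (Theorem \ref{thm:main}). To this end we let $N$ in \eqref{eq:S} move through the lattice $\Z\tau+\Z$.

The paper is arranged as follows. Section 2 defines $G^\circ$. Section 3 treats the sums $S_N$ and the map $\sigma$. In Section 4 we extend these sums to the lattice and prove Theorem \ref{thm:reg}. Section 5 contains the proofs of Theorems \ref{thm:ds} and \ref{thm:count}, and ends with a formula for derivatives and some open problems.

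\section{A harmonic regularization of multiple Eisenstein series}

\subsection{Products along a row of the lattice}

In this subsection, we regularize the sum over one row.

We work in completed graded $\C$-algebras, and all limits and estimates are meant weight by weight. Equivalently, we truncate at a fixed weight, so that the algebra is finite dimensional and elements of positive weight are nilpotent. The letter $C$ denotes constants depending on this weight. Products are ordered from left to right by increasing index. We put $i=\sqrt{-1}$, $q=e^{2\pi i\tau}$ and $\hat s=e^\gamma s$, where $\gamma$ is Euler's constant.

\begin{lemma}\label{lem:row}
Let $H(z)=1+\sum_{k\ge1}h_kz^{-k}$, where $h_k$ has weight $k$. The limits
\begin{align*}
Z_+(H)&=\lim_{s\to\infty}H(1)\cdots H(s)\,\hat s^{-h_1},\\
Z_-(H)&=\lim_{s\to\infty}\hat s^{h_1}H(-s)\cdots H(-1),\\
\Psi(H;z)&=\lim_{s\to\infty}\hat s^{h_1}H(z-s)\cdots H(z+s)\,\hat s^{-h_1}\qquad({\rm Im}\,z\ne0)
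\end{align*}
exist, with errors $O(s^{-1}\log^Cs)$. The function $\Psi(H;z)$ is holomorphic and $1$-periodic, and
\[ \Psi(H;z)=e^{\mp\pi ih_1}+O(e^{-2\pi|{\rm Im}\,z|})\qquad({\rm Im}\,z\to\pm\infty). \]
\end{lemma}

\begin{proof}
On the half-plane $\pm{\rm Im}\,z\ge0$ take $0\le\pm\arg z\le\pi$. For $z\ne0,-1$ write $H(z)=z^{-h_1}U(z)(z+1)^{h_1}$. Since $H(z)(1+1/z)^{-h_1}=1+O(|z|^{-2})$, we have $U(z)=1+O(|z|^{-2}\log^C|z|)$ for $|z|\ge2$. In a product of consecutive values of $H$ the inner powers cancel. This gives the three limits with the stated error, locally uniformly in $z$, and the formula
\[ \Psi(H;z)=e^{(\gamma\mp\pi i)h_1}\Big(\prod_{m\in\Z}U(z+m)\Big)e^{-\gamma h_1}. \]
The right-hand side tends to $e^{\mp\pi ih_1}$ as ${\rm Im}\,z\to\pm\infty$. Periodicity is clear from the definition, and it forces the convergence to be exponential.
\end{proof}

\subsection{The series $G^\circ$}

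We now multiply the rows together. Let $h_1,h_2,\ldots$ be free non-commuting variables.

\begin{definition}\label{def:Gcirc}
The linear map $G^\circ$ on $\h^1$ is defined by
\[ \sum_{r\ge0}\ \sum_{n_1,\ldots,n_r\ge1}G^\circ(y_{n_1}\cdots y_{n_r})\,h_{n_1}\cdots h_{n_r}=Z_+(H)\prod_{l\ge1}\Big(e^{\pi ih_1}\Psi(H;l\tau)\Big). \]
We also write $G^\circ_{n_1,\ldots,n_r}$ for $G^\circ(y_{n_1}\cdots y_{n_r})$.
\end{definition}

By Lemma \ref{lem:row} the $l$-th factor is $1+O(|q|^l)$. Hence the coefficients are holomorphic functions of $q$ in the unit disc.

\begin{proposition}\label{prop:harm}
The map $G^\circ$ is a homomorphism for $*$, and it agrees with $G$ on $\h^2$.
\end{proposition}

\begin{proof}
The harmonic product is dual to the coproduct for which $H(z)$ is group-like for all $z$. The element $h_1$ is primitive, so every factor in Definition \ref{def:Gcirc} is group-like. For $h_1=0$ the product is the generating series of \eqref{eq:G}.
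\end{proof}

\section{Discrete iterated integrals}

\subsection{The algebraic setup}

In this subsection, we introduce generating series for the sums $S_N$.

Following Burmester \cite{Bu}, we equip $\B$ with the commutative product with unit $1$ given by
\begin{equation}\label{eq:star}
e_ju\star e_kv=e_j(u\star e_kv)+e_k(e_ju\star v)+\begin{cases}e_{j+k}(u\star v)&j,k\ge1,\\0&\text{otherwise.}\end{cases}
\end{equation}
The space $\B^1$ is a subalgebra. We identify $\A=\C\langle\!\langle X,b_1,b_2,\ldots\rangle\!\rangle$ with ${\rm Hom}(\B,\C)$, where $X$ is dual to $e_0$ and $b_k$ is dual to $e_k$. Thus $f(w)$ denotes a coefficient of $f\in\A$. The right $\A$-module
\[ \M=\A/X\A \]
is ${\rm Hom}(\B^1,\C)$. In $\M$, a leftmost factor lying in $1+X\C[[X]]$ may be dropped. Put
\[ F(z)=1+\sum_{k\ge1}b_kz^{-k},\qquad M(z)=(1-X/z)^{-1}. \]
The product $\star$ is dual to the coproduct for which $X$ is primitive and $F(z)$ is group-like. The generating series of \eqref{eq:S} is
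\begin{equation}\label{eq:Sprod}
S_N=\prod_{n=1}^{N-1}F(N-n)M(n).
\end{equation}

\subsection{The duality}

Let $\iota$ be the involution of $\B^1$ given by
\[ \iota(e_{k_1}e_0^{m_1}\cdots e_{k_r}e_0^{m_r})=e_{m_r+1}e_0^{k_r-1}\cdots e_{m_1+1}e_0^{k_1-1}\qquad(k_j\ge1,\ m_j\ge0). \]
We show that it preserves $S_N$, using the connector of \cite{MSW}.

\begin{proposition}\label{prop:dual}
We have $S_N\circ\iota=S_N$ on $\B^1$ and $S_N=\zeta_N$ on $\h^1$.
\end{proposition}

\begin{proof}
For $0\le j,n<N$ put $C_j(n)=\binom nj\big/\binom{N-1}j$. For $0<j,n<N$ we have
\begin{gather*}
\frac{C_{j-1}(n-1)}{N-n}=\frac1n\sum_{a=j}^{N-1}C_a(n),\qquad
\frac{C_j(n)}{N-n}=\frac1{N-j}\sum_{a=j}^{N-1}C_a(n),\\
\sum_{n'=1}^n\frac{C_j(n')}{n'}=\frac{C_j(n)}j.
\end{gather*}
The second identity follows by summing $(N-n)C_a(n)=(N-a)C_a(n)-(N-a-1)C_{a+1}(n)$ over $a$, with $C_N=0$. The first then follows from $nC_{j-1}(n-1)=(N-j)C_j(n)$, and the third from $\binom{n'}j/n'=\binom{n'-1}{j-1}/j$.

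Let $p_w(n)$ be the part of the sum $S_N(w)$ in which all variables are at most $n$. For the empty word it equals $C_0(n)=1$. Appending $e_ke_0^m$ to $w$ applies to $p_w$ the linear operator
\[ p\longmapsto\sum_{0<n_0\le\cdots\le n_m\le n}\frac{p(n_0-1)}{(N-n_0)^kn_1\cdots n_m}. \]
Using the three identities once, $k-1$ times and $m+1$ times respectively, we see that this operator sends $C_j$ to
\[ \sum_{j<a_1\le\cdots\le a_k<N}\frac{C_{a_k}}{(N-a_1)\cdots(N-a_{k-1})\,a_k^{m+1}}. \]
Iterate this and evaluate at $n=N-1$, where every $C_j$ equals $1$. After replacing each variable $a$ by $N-a$, the result is $S_N(\iota w)$.

Finally $\iota(y_{n_1}\cdots y_{n_r})=e_{n_r}\cdots e_{n_1}$, and the same reflection shows that $S_N(e_{n_r}\cdots e_{n_1})=\zeta_N(y_{n_1}\cdots y_{n_r})$.
\end{proof}

\subsection{Computing the map $\sigma$}

In this subsection, we derive a recursion for $S_N$. Recursions in $N$ are also the basis of \cite{HMSW,HMW}. We need a form which makes sense for complex $N$. It comes from exchanging neighbouring factors in \eqref{eq:Sprod}, as in the isomonodromy theory of difference equations \cite{Bo}.

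For $N\in\C^\times$ put $P=N-X$ and $K=1+\sum_{k\ge1}P^{-k}b_k$.

\begin{lemma}\label{lem:theta}
There is a continuous algebra endomorphism $\theta_N$ of $\A$ with $\theta_N(X)=X$ and
\begin{equation}\label{eq:theta}
\theta_N(F(z))=K(P-z)^{-1}F(z)K^{-1}(P-z).
\end{equation}
The part of $\theta_N$ which raises the weight by $j$ is $N^{-j}$ times an operator with integer coefficients independent of $N$, and $\theta_N(b_k)=b_k+N^{-1}[X+b_1,b_k]+\cdots$. Moreover, for $\lambda\ne0,N$ we have
\begin{equation}\label{eq:exchange}
\begin{aligned}
M(\lambda)F(N-\lambda)&=K^{-1}\theta_N\big(F(N-\lambda)M(\lambda)\big)K,\\
X-b_1&=K^{-1}\theta_N(X-b_1)K.
\end{aligned}
\end{equation}
\end{lemma}

\begin{proof}
Put $U_k=\sum_{j\ge1}P^{-j}b_{k+j-1}$. Then $U_1=K-1$ and $F(z)-K=(P-z)\sum_{k\ge1}U_kz^{-k}$. Hence the right-hand side of \eqref{eq:theta} equals
\[ K+K\sum_{k\ge1}U_kz^{-k}K^{-1}(P-z)=1+\sum_{k\ge1}K\big(U_kK^{-1}P-U_{k+1}K^{-1}\big)z^{-k}. \]
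We define $\theta_N(b_k)$ as the coefficient of $z^{-k}$. The assertions about its expansion follow from $P^{-1}=\sum_{j\ge0}X^jN^{-j-1}$. For $z=N-\lambda$ we have $P-z=\lambda M(\lambda)^{-1}$, and \eqref{eq:theta} becomes the first line of \eqref{eq:exchange}. The second line is the coefficient of $\lambda^{-1}$ at $\lambda=\infty$ in the first.
\end{proof}

Since $\theta_N$ preserves $X\A$, we can define an operator on $\M$, written on the right, by
\[ f|R(N)=\theta_N(f)\,K\,M(N). \]
By Lemma \ref{lem:theta} we have $R(N)=1+\sum_{k\ge1}R_kN^{-k}$, where $R_k$ has integer coefficients and raises the weight by $k$. Let $\delta$ be the derivation of $\A$ with $\delta X=0$ and $\delta b_k=[b_1,b_k]$. In $\M$ we get
\begin{equation}\label{eq:R1}
f|R_1=\delta f+[X,f]+f(b_1+X)=\delta f+fb_1.
\end{equation}
Therefore $f|e^{uR_1}$, for $u\in\C$, is obtained by replacing each $b_k$ in $f$ by $e^{ub_1}b_ke^{-ub_1}$ and then multiplying by $e^{ub_1}$ on the right. For $w\in\B^1$ we define
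\begin{equation}\label{eq:sigmaR}
\sigma(w)=\sum_{r\ge0}\ \sum_{n_1,\ldots,n_r\ge1}(1|R_{n_1}\cdots R_{n_r})(w)\;y_{n_1}\cdots y_{n_r}.
\end{equation}

\begin{proposition}\label{prop:sigma}
We have $S_N=1|R(1)\cdots R(N-1)$ in $\M$, and $\sigma$ is the unique linear map satisfying \eqref{eq:sigma}. Moreover $\sigma\circ\iota=\sigma$, and for $u\in\B^1$ and $w\in\h^1$ we have
\begin{equation}\label{eq:linear}
\sigma(w)=w,\qquad\sigma(u\star\iota w)=\sigma(u)*w.
\end{equation}
\end{proposition}

\begin{proof}
Regroup the factors of \eqref{eq:Sprod} and apply \eqref{eq:exchange}:
\begin{align*}
S_{N+1}&=F(N)\Big(\prod_{n=1}^{N-1}M(n)F(N-n)\Big)M(N)\\
&=F(N)K^{-1}\theta_N(S_N)KM(N).
\end{align*}
As $F(N)-K\in X\A$, this equals $S_N|R(N)$ in $\M$. The first claim follows, and expanding the product gives \eqref{eq:sigma}.

For a non-empty word $w\in\h^1$, the series $\sum_N(\zeta_{N+1}(w)-\zeta_N(w))t^N$ is the multiple polylogarithm ${\rm Li}_w(t)$. These functions are linearly independent, so an element of $\h^1$ is determined by its values under all $\zeta_N$. This gives the uniqueness, and Proposition \ref{prop:dual} then gives $\sigma\circ\iota=\sigma$ and $\sigma(w)=w$.

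If we apply the coproduct to $F(N-n)M(n)$ and put $X=0$ in the second factor, we get $F(N-n)M(n)\otimes F(N-n)$. Since $\iota w$ does not contain $e_0$, it follows that $S_N(u\star\iota w)=S_N(u)S_N(\iota w)=\zeta_N(\sigma(u)*w)$. This proves the last claim, whose $q$-analogue appears in \cite{vI}.
\end{proof}

\section{A relationship between the two regularizations}

\subsection{A product formula}

In this subsection, we state a closed formula for $G^\circ\circ\sigma$.

Let $\omega=X\,dt/t+b_1\,dt/(1-t)$. The transport along a path in $\C\setminus\{0,1\}$ is the end value of the solution of $dT=T\omega$ which starts at $1$. It is multiplicative and depends only on the homotopy class of the path. The transport along $[\varepsilon,1-\varepsilon]$ is
\begin{equation}\label{eq:Phi}
\varepsilon^{-X}\Phi\,\varepsilon^{-b_1}+O(\varepsilon|\log\varepsilon|^C),
\end{equation}
where $\Phi\in\C\langle\!\langle X,b_1\rangle\!\rangle$ is Drinfeld's associator \cite{Dr}. The series $\Phi$ is group-like and has no linear terms. Its coefficients on $\h^1$ are the shuffle regularized multiple zeta values.

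Put $F^-(z)=F(-z)$, whose coefficient of $z^{-1}$ is $-b_1$. For $d\ge1$ set
\[ \Psi_d=\Psi(F^-;-d\tau),\quad A_d=\Phi\,\Psi_d\,e^{\pi ib_1}\Phi^{-1},\quad Z=Z_-(F^-),\quad X_0=e^{-2\pi iX}. \]
Lemma \ref{lem:row} gives $A_d=1+O(|q|^d)$, and $X_0^{\pm d}=O(d^C)$. So we may define
\begin{equation}\label{eq:Gamma}
\Gamma=\lim_{L\to\infty}(X_0^{-L}A_LX_0^L)\cdots(X_0^{-1}A_1X_0)\,\Phi Z\in\A.
\end{equation}
All factors are group-like, and hence so is $\Gamma$. In $\M$ the formula reads
\begin{equation}\label{eq:GammaM}
\Gamma=\lim_{L\to\infty}A_LX_0\cdots A_2X_0A_1X_0\,\Phi Z.
\end{equation}

\begin{theorem}\label{thm:main}
For every $w\in\B^1$ we have $\Gamma(w)=G^\circ(\sigma(w))$.
\end{theorem}

\subsection{Discrete iterated integrals over the lattice}

This subsection contains the proof of Theorem \ref{thm:main}.

Fix $\tau$ and $l\ge0$, and let $n$ be a large integer. Implied constants may depend on $\tau$ and $l$. Let $N=l\tau+j\succ0$ with $|j|\le n$. We define $\Pi(N)\in\M$ as the product, in the order $\prec$, of the factors
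\[ F(N-\lambda)M(\lambda)\qquad(0\prec\lambda=l'\tau+m\prec N,\ \ |m|\le n^2), \]
where we also insert $e^{-\pi i(X-b_1)}$ between the rows $l'$ and $l'+1$ for each $0\le l'<l$. For $l=0$ we have $\Pi(N)=S_N$.

The sum of $|\lambda|^{-1}+|N-\lambda|^{-1}$ over these $\lambda$ is $O(\log n)$. Hence every partial product is $O(\log^Cn)$, and the same holds for products of the operators $R(N)$ along a row. So if we alter the factors by amounts of total size $\varepsilon\le1$, the product changes by $O(\varepsilon\log^Cn)$. We write $f\approx g$ if $f-g=O(n^{-c})$ for some $c>0$. This relation is preserved under multiplication by $O(\log^Cn)$.

\begin{lemma}\label{lem:step}
For $l\ge1$ we have $\Pi(l\tau+n)\approx\Pi(l\tau-n)\,|\,\hat n^{-R_1}\Psi(R;l\tau)\hat n^{R_1}$.
\end{lemma}

\begin{proof}
Let $N=l\tau+j$ with $-n\le j<n$. In $\Pi(N+1)$, pair each $M(\lambda)$ with the factor $F(N-\lambda)$ which follows it in the same row. The first factor $F(N)$ and the last factor $M(N)$ remain unpaired. All other unpaired factors occur at $m=\pm n^2$, where the values of $F$ and $M$ are $1+O(n^{-2})$. Thus
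\[ \Pi(N+1)=F(N)\,\Pi'\,M(N)+O(n^{-2}\log^Cn) \]
uniformly in $j$, where $\Pi'$ is the product defining $\Pi(N)$ with $M(\lambda)F(N-\lambda)$ in place of $F(N-\lambda)M(\lambda)$. We apply the first line of \eqref{eq:exchange} to these factors and the second line to the inserted ones. As in Proposition \ref{prop:sigma}, we obtain
\[ \Pi(N+1)=\Pi(N)|R(N)+O(n^{-2}\log^Cn). \]
Now iterate over the $2n$ values of $j$ and apply Lemma \ref{lem:row} to $R$.
\end{proof}

Next we compute $\Pi(N)$ at the two ends of a row. Put
\[ \mu_j=e^{-\pi iX}\Psi(M;j\tau),\qquad \Gamma_l=A_l\mu_1A_{l-1}\mu_2\cdots A_1\mu_l\,\Phi Z\in\M. \]
Note that $\mu_j\in1+X\C[[X]]$ and $\mu_j=X_0+O(|q|^j)$. The description of $e^{uR_1}$ after \eqref{eq:R1} gives
\begin{equation}\label{eq:Gammal}
\Gamma_l|e^{uR_1}=\Phi e^{ub_1}\prod_{j=1}^l\Big(\Psi_{l+1-j}\,e^{(\pi i-u)b_1}\Phi^{-1}\mu_j\,\Phi e^{ub_1}\Big)Z.
\end{equation}

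\begin{lemma}\label{lem:ends}
We have
\[ \Pi(l\tau+n)\approx\Gamma_l|\hat n^{R_1}\quad(l\ge0),\qquad \Pi(l\tau-n)\approx\Gamma_{l-1}|e^{\pi iR_1}\hat n^{R_1}\quad(l\ge1). \]
\end{lemma}

\begin{proof}
Let $N=l\tau+a$ with $a=\pm n$, and let $s=\lfloor\sqrt n\rfloor$. We divide the factors of the row $l'$ into three kinds.

(i) For $|m|\le s$ we have $F(N-\lambda)=1+O(1/n)$. If $l'\ge1$, the product of these factors is $\approx\Psi(M;l'\tau)$, because series in $X$ commute with each other. If $l'=0$, it is $\approx M(1)\cdots M(s)$, which stands leftmost and may be dropped.

(ii) For $|m-a|\le s$ we have $M(\lambda)=1+O(1/n)$ and $F(N-\lambda)=F^-(\lambda-N)$. By Lemma \ref{lem:row}, the product is $\approx\hat s^{b_1}\Psi_{l-l'}\hat s^{-b_1}$ if $l'<l$, and $\approx\hat s^{b_1}Z$ if $l'=l$.

(iii) For the other $m$, the factor is
\[ 1+\frac Xm+\frac{b_1}{a-m}+O\big(m^{-2}+(a-m)^{-2}\big). \]
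With the same error, this is the transport along $[m,m+1]$ of the form $X\,dx/x+b_1\,dx/(a-x)$, which is $\omega$ in the variable $t=x/a$. The errors sum to $O(1/s)$. So a string of such factors may be replaced by the transport along the corresponding real interval.

The inserted factor $e^{-\pi i(X-b_1)}$ is, up to $O(1/n)$, the transport along the lower semicircle from $x=n^2$ to $x=-n^2$. The transports along the lower semicircles of radius $s$ about $0$ and about $a$, from right to left, are $\approx e^{-\pi iX}$ and $\approx e^{\pi ib_1}$. Let $W$ be the transport along the segment from $\pm s$ to $\pm(n-s)$, the sign being that of $a$. By \eqref{eq:Phi},
\begin{equation}\label{eq:W}
W\hat s^{b_1}\approx(n/s)^X\Phi\,\hat n^{b_1}.
\end{equation}

Suppose that $a=n$. Within a row we pass from (i) to (ii) by $W$. We pass from (ii) to the part (i) of the next row along a path from $n+s$ to $-s$ in the closed lower half-plane. Deforming it onto the two small semicircles and the segment between them, we see that its transport is $\approx e^{\pi ib_1}W^{-1}e^{-\pi iX}$. Hence
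\[ \Pi(l\tau+n)\approx W\hat s^{b_1}\prod_{j=1}^l\Big(\Psi_{l+1-j}\,e^{\pi ib_1}\hat s^{-b_1}W^{-1}\mu_jW\hat s^{b_1}\Big)Z. \]

Suppose that $a=-n$. We pass from (i) to the part (ii) of the next row along a path from $s$ to $-n-s$ in the closed lower half-plane. Its transport is $\approx e^{-\pi iX}We^{\pi ib_1}$. Within the rows $1,\ldots,l-1$ we pass from (ii) to (i) by $W^{-1}$. Hence
\[ \Pi(l\tau-n)\approx W\hat s^{b_1}e^{\pi ib_1}\prod_{j=1}^{l-1}\Big(\Psi_{l-j}\,\hat s^{-b_1}W^{-1}\mu_jW\hat s^{b_1}e^{\pi ib_1}\Big)Z. \]

Substitute \eqref{eq:W} into both formulas. The factors $(n/s)^{\pm X}$ cancel across each $\mu_j$, and the leftmost one may be dropped. The first formula becomes \eqref{eq:Gammal} with $u=\log\hat n$. The second becomes \eqref{eq:Gammal} for $l-1$, with $u=\pi i+\log\hat n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Proposition \ref{prop:sigma} and Lemma \ref{lem:row} give $\Pi(n)=S_n\approx1|Z_+(R)\hat n^{R_1}$. We compare this and Lemma \ref{lem:step} with Lemma \ref{lem:ends}, apply $\hat n^{-R_1}$ and let $n\to\infty$. This gives the exact identities
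\[ \Gamma_0=1|Z_+(R),\qquad\Gamma_l=\Gamma_{l-1}|e^{\pi iR_1}\Psi(R;l\tau)\quad(l\ge1). \]
By Definition \ref{def:Gcirc} with $h_k=R_k$ and by \eqref{eq:sigmaR}, it follows that $\Gamma_L(w)\to G^\circ(\sigma(w))$ as $L\to\infty$.

On the other hand, the partial products of $\Gamma_L=A_L\mu_1\cdots A_1\mu_L\Phi Z$ are $O(L^C)$. Replace $A_d$ by $1$ for $d>L/2$, and replace the factor $\mu_{L+1-d}$ following $A_d$ by $X_0$ for $d\le L/2$. The error is $O(L^C|q|^{L/2})$. The remaining factors $\mu_j$ now stand leftmost and may be dropped. By \eqref{eq:GammaM} we get $\Gamma_L\to\Gamma$ in $\M$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:reg}}\label{sec:pf1}

We first write the definition of $G^{\sh}$ in terms of generating series. Let $Y$ be dual to $e_1$. We compute in $\C\langle\!\langle X,Y\rangle\!\rangle$ modulo words beginning with $X$, and we write $\Phi$ also for $\Phi(X,Y)$. Put $a_d=q^d/(1-q^d)$.

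By \cite[Definition 4.8]{BT}, $G^{\sh}=(\mathfrak z^{\sh}\otimes\mathfrak g^{\sh})\circ\Delta$, where $\Delta$ is the Goncharov coproduct on formal iterated integrals $I(0;w;1)$. By \cite[(4.1), (4.4)]{BT}, the value of $\mathfrak g^{\sh}$ at $y_{n_1}\cdots y_{n_r}$ is $(-2\pi i)^{n_1+\cdots+n_r}$ times the coefficient of $x_1^{n_1-1}\cdots x_r^{n_r-1}$ in
\[ \sum_{d_1\ge\cdots\ge d_r>d_{r+1}=0}\ \frac1{m_1!\,m_2!\cdots}\prod_{j=1}^ra_{d_j}e^{(d_j-d_{j+1})x_j}, \]
where $m_d$ is the number of $j$ with $d_j=d$. (The power of $-2\pi i$ is the one used in the proof of \cite[Theorem 4.10]{BT}.) Thus the generating series of $\mathfrak g^{\sh}$ is
\[ \mathbf g^{\sh}(X,Y)=\lim_{L\to\infty}e^{-2\pi ia_LY}X_0\cdots e^{-2\pi ia_1Y}X_0. \]

The coproduct \cite[(3.4)]{BT} is a sum over the subsequences of $w$. We apply $\mathfrak g^{\sh}$ to the subsequence and $\mathfrak z^{\sh}$ to the integrals $I(a;\ldots;a')$ over the gaps. Here $a,a'\in\{0,1\}$ are the labels bounding the gap, with $0$ and $1$ at the two ends of $w$. The generating series of $\mathfrak z^{\sh}(I(a;\ldots;a'))$ is $1$ if $a=a'$, is $\Phi$ if $(a,a')=(0,1)$, and is $\Phi^{-1}$ if $(a,a')=(1,0)$. Inserting these series into the gaps amounts to conjugating every $Y$ by $\Phi$ and multiplying by $\Phi$ on the right. So the generating series of $G^{\sh}$ is
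\begin{equation}\label{eq:Gsh}
\mathbf g^{\sh}(X,\Phi Y\Phi^{-1})\,\Phi.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:reg}]
The transpose of $\exp$ is the substitution $b_k\mapsto Y^k/k!$, that is, $F(z)\mapsto e^{Y/z}$. Under it we have
\[ Z\mapsto1,\qquad\Psi_d\,e^{\pi ib_1}\mapsto e^{(\pi\cot\pi d\tau+\pi i)Y}=e^{-2\pi ia_dY}. \]
Hence it sends \eqref{eq:GammaM} to \eqref{eq:Gsh}, which means that $G^{\sh}(w)=\Gamma(\exp w)$. By Theorem \ref{thm:main} this equals $G^\circ(\rho(w))$.
\end{proof}

\begin{remark}
The substitution $F(z)\mapsto1+Y/z$ is the transpose of the inclusion $\h^1\subset\B^1$. By the product formula for the sine, it sends $\Psi_de^{\pi ib_1}$ to $1+a_d(1-e^{2\pi iY})$. Let $\mathbf g$ be defined like $\mathbf g^{\sh}$, with $1-2\pi ia_dY$ in place of $e^{-2\pi ia_dY}$. By \cite[Lemma 4.1]{BT}, its coefficients are the series $g_{n_1,\ldots,n_r}(q)$ of multiple divisor sums. Theorem \ref{thm:main} shows that the generating series of $G^\circ$ is
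\[ \mathbf g\Big(X,\Phi\frac{e^{2\pi iY}-1}{2\pi i}\Phi^{-1}\Big)\,\Phi\,\exp\Big(\sum_{k\ge2}\frac{(-1)^{k-1}}k\zeta(k)Y^k\Big). \]
This extends the Fourier expansion of \cite[Theorem 1.1]{BT} to all indices. Its constant term is the regularization theorem of \cite{IKZ}. The formula is unitriangular in the weight, so the $G^\circ$'s and the $g$'s of weight at most $k$ span the same $\C$-vector space.
\end{remark}

\section{The algebra of regularized multiple Eisenstein series}

\subsection{Proof of Theorem \ref{thm:ds}}\label{sec:pf2}

We now compare the two products.

\begin{proof}[Proof of Theorem \ref{thm:ds}]
The series $\Gamma$ is group-like. By Theorem \ref{thm:main} and Proposition \ref{prop:harm}, for $u,v\in\B^1$ we have
\[ G^\circ(\sigma(u\star v))=\Gamma(u)\Gamma(v)=G^\circ(\sigma(u)*\sigma(v)). \]
Thus $G^\circ(\I)=0$, and Theorem \ref{thm:reg} gives the statement about $G^{\sh}$. Since $e^{Y/z}$ is group-like for primitive $Y$, we have $\exp(u\sh v)=\exp u\star\exp v$. Hence $\rho(u\sh v)-\rho(u)*\rho(v)\in\I$ for $u,v\in\h^1$.
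\end{proof}

\begin{example}\label{ex:four}
We have $y_2\star y_2=2y_2y_2+4y_1y_3+2e_2e_0^2$ and $\sigma(e_2e_0^2)=y_4-y_2y_2-y_1y_3$. This gives
\[ G_4+2G^\circ_{1,3}-2G_{2,2}=0, \]
which by Theorem \ref{thm:reg} is the relation $G_4=4G^{\sh}_{1,3}$.
\end{example}

\begin{remark}
The map $w\mapsto\Gamma(w)$ on $\B^1$ respects $\star$ and is invariant under $\iota$. These two properties describe the formal multiple Eisenstein series of \cite{BIM} in the setup of \cite{Bu}. Realizations of them were constructed earlier, in $\Q[[q]]$ in \cite{BB} and as holomorphic functions in \cite[Main Theorem C]{BKM}. We do not use these, nor claim that $\Gamma$ equals the latter. Theorem \ref{thm:main} says in addition that every $\Gamma(w)$ is an integral combination of the values on words of $\h^1$ of the same weight. The corresponding reduction problem for formal multiple Eisenstein series is posed in \cite{BIM,vI}.
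\end{remark}

\subsection{Proof of Theorem \ref{thm:count}}\label{sec:pf3}

In this subsection, we count the relations modulo products.

Let $\eta:\h\to\B$ be defined like $\exp$, but without the factorials. Its transpose $\beta$ is the substitution $F(z)\mapsto(1-Y/z)^{-1}$. The next lemma is a form of the theorem of Hirose, Maesaka, Seki and Watanabe \cite{HMSW} on indices without ones. We include a proof in the present notation.

\begin{lemma}\label{lem:drop}
We have $\sigma(\eta(\h^0))\subset\h^2$.
\end{lemma}

\begin{proof}
Write $F(z)^{-1}=1-b_1z^{-1}-\sum_{k\ge2}c_kz^{-k}$. Then $\ker\beta$ is the closed ideal generated by the $c_k$. By \eqref{eq:theta},
\[ \theta_N(F(z)^{-1})=(P-z)^{-1}KF(z)^{-1}(P-z)K^{-1}. \]
Modulo $\ker\beta$, the right-hand side has a simple pole at $z=0$. Hence $\theta_N$ preserves $\ker\beta$, and $\theta_N(b_1)\equiv P^{-1}Kb_1PK^{-1}$. Since $M(N)=NP^{-1}$, we get
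\[ \theta_N(fb_1)KM(N)\equiv N\theta_N(f)P^{-1}Kb_1\pmod{\ker\beta}. \]
Therefore the image $\mathcal N$ of $\ker\beta+\A b_1$ in $\M$ is stable under all $R_k$. As $[b_1,b_k]\in\ker\beta$, formula \eqref{eq:R1} gives $\M|R_1\subset\mathcal N$. So $1|R_{n_1}\cdots R_{n_r}$ lies in $\mathcal N$ whenever some $n_j$ equals $1$. Elements of $\mathcal N$ vanish on $\eta(\h^0)$, and \eqref{eq:sigmaR} gives the claim.
\end{proof}

Let $\m\subset\h^1$ be the span of the non-empty words. Let $\partial$ be the derivation of $\h^1$, for concatenation, with $\partial y_n=ny_{n+1}$. It is also a derivation for $*$.

\begin{lemma}\label{lem:partial}
We have $\partial\m\subset\h^2+\m*\m+\I$, and $\partial$ is injective on $\m/(\m*\m)$.
\end{lemma}

\begin{proof}
We have $\B=\B^1\oplus(e_0\star\B)$, and the projection $\reg:\B\to\B^1$ is a homomorphism for $\star$. For $v\in\h^1$, the identity $e_0\star e_0^jv=(j+1)e_0^{j+1}v+e_0^j\partial v$ gives
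\begin{equation}\label{eq:reg}
\reg(e_0^jv)=(-\partial)^jv/j!.
\end{equation}
Also $\eta(e_0\star x)=e_0\star\eta(x)$ for $x\in\h$, so that $\reg\circ\eta=\eta\circ\reg$ on $\h$.

With deconcatenation, $(\B,\star)$ is a connected graded Hopf algebra. Its antipode is $-{\rm id}$ modulo products of elements of positive weight. By \cite[Section 3]{H}, it sends a word $x\in\h$ of weight $k$ to $(-1)^k\eta(\overline x)$, where $\overline x$ is $x$ read backwards in the letters $e_0,e_1$. Take $x=e_0w$ for a word $w\in\m$, and apply $\sigma\circ\reg$. This map sends products of elements of positive weight into $\m*\m+\I$. We obtain
\[ \partial w\equiv\pm\,\sigma\big(\eta(\reg(\overline we_0))\big)\pmod{\m*\m+\I}. \]
The word $\overline we_0$ has the form $e_0^jv$ with $v\in\h^0$. So $\reg(\overline we_0)\in\h^0$ by \eqref{eq:reg}, and Lemma \ref{lem:drop} gives the first claim.

The graded dual of $\m/(\m*\m)$ is the space of primitive elements of $\Q\langle h_1,h_2,\ldots\rangle$. This is the free Lie algebra on the $t_k$ defined by $\log H(z)=\sum t_kz^{-k}$. The transpose of $\partial$ is the derivation $H(z)\mapsto-H'(z)$, that is, $t_1\mapsto0$ and $t_{k+1}\mapsto kt_k$. The map $\partial$ is injective on $\m$, as one sees from the lexicographically largest index. So its transpose is surjective on the augmentation ideal. It is induced by a linear map of the generators $t_k$, and hence commutes with the Dynkin projection onto the free Lie algebra. It is therefore surjective on that Lie algebra, which proves the second claim.
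\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:count}]
For $w\in\h^1$, formula \eqref{eq:linear} gives
\[ \big(\sigma(u\star v)-\sigma(u)*\sigma(v)\big)*w=\sigma(u\star v')-\sigma(u)*\sigma(v'),\qquad v'=v\star\iota w. \]
Thus $\I$ is a graded ideal of $(\h^1,*)$.

Let $\ell_k$ be the dimension of $\m/(\m*\m)$ in weight $k$. As $(\h^1,*)$ is a polynomial algebra \cite{H}, we have
\[ \prod_{k\ge1}(1-t^k)^{-\ell_k}=\frac{1-t}{1-2t},\qquad\ell_k=\frac{2^k}k+O(2^{k/2}). \]
The space $\h^2$ has dimension $O(\varphi^k)$ in weight $k$. By Lemma \ref{lem:partial}, the number of generators of weight $k$ needed for the commutative algebra $\h^1/\I$ is at most
\[ \ell_k-\ell_{k-1}+O(\varphi^k)\le\tfrac12\ell_k+c\,\varphi^k \]
for some constant $c$. So the Hilbert series of $\h^1/\I$ is bounded coefficientwise by
\[ \Big(\frac{1-t}{1-2t}\Big)^{1/2}\prod_{k\ge1}(1-t^k)^{-c\varphi^k}. \]
The product is holomorphic for $|t|<1/\varphi$, and $1/\varphi>1/2$. The coefficients of $(1-2t)^{-1/2}$ are $O(2^k/\sqrt k)$, and hence so are those of the whole series. Finally, $\rho$ induces a weight preserving injection $\h^1/\rho^{-1}(\I)\to\h^1/\I$.
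\end{proof}

\subsection{Derivatives}

We close with the problems on derivatives and dimensions raised at the end of \cite{BT}. Let $\mathcal E_k^\circ$ be the $\Q$-span of the $G^\circ$'s of weight $k$. By Theorem \ref{thm:reg} it contains all $G^{\sh}$'s of weight $k$. The following formula is the counterpart for $\Gamma$ of the derivative formula in \cite[Main Theorem C]{BKM}.

\begin{proposition}\label{prop:der}
For every word $w\in\B^1$ we have
\[ 2\pi i\frac d{d\tau}G^\circ(\sigma(w))=\sum_{\substack{w=ue_jv\\j\ge1}}j\,G^\circ\big(\sigma(ue_{j+1}(e_0\star v))\big). \]
In particular $2\pi i\frac d{d\tau}$ maps $\mathcal E^\circ_k$ into $\mathcal E^\circ_{k+2}$.
\end{proposition}

\begin{proof}
Let $\partial_F$ and $\partial_X$ be the derivations of $\A$ with $\partial_Fb_{j+1}=jb_j$ and $\partial_XX=1$ which kill the other generators. Let $D$ be the linear map which kills $1$ and the generators and satisfies
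\[ D(fg)=(Df)g+f(Dg)+(\partial_Ff)(\partial_Xg). \]
It preserves $X\A$. By Theorem \ref{thm:main}, the right-hand side of the claim is $(D\Gamma)(w)$.

The series $\Phi$ and $X_0$ are killed by $D$ and $\partial_F$, while $\Psi_de^{\pi ib_1}$ and $Z$ are killed by $D$ and $\partial_X$. Also $\partial_X\Phi=0$, since $\Phi$ is group-like without linear terms. Hence $DA_d=\partial_XA_d=0$. In \eqref{eq:GammaM} there are $d$ factors $X_0$ to the right of $A_d$, and $\partial_XX_0=-2\pi iX_0$. So $D$ acts on this product by replacing one $A_d$ at a time by $-2\pi id\,\partial_FA_d$. Since $\partial_FF(z)=-F'(z)$, this equals $2\pi i\frac d{d\tau}A_d$.
\end{proof}

For $w=y_2$, Proposition \ref{prop:der} and Example \ref{ex:four} give $2\pi i\,G_2'=3G_4-4G_{2,2}=5G_4-2G_2^2$, which is Ramanujan's equation.

\begin{remark}\label{rem:open}
Two questions remain. First, we do not know whether $\I$ is the whole kernel of $G^\circ$. The conjecture of Bachmann and K\"uhn \cite{BK} suggests that $\dim\mathcal E_k^\circ$ grows roughly like $1.77^k$, which is far below the bound of Theorem \ref{thm:count}. Second, we do not claim that $\rho$ is bijective, and we do not know whether the $G^{\sh}$'s of weight $k$ span $\mathcal E_k^\circ$. So Proposition \ref{prop:der} expresses the derivative of every $G^{\sh}$ in terms of the $G^\circ$'s, but it does not show that the span of the $G^{\sh}$'s is itself stable under differentiation.
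\end{remark}

\end{document}
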